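# Polynomial diffusions on permutons: classification and pathwise construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion on the space of permutons is *polynomial* if, for every $k$, the expected densities of the patterns of size $k$ solve a closed linear system. Féray and Rivera-Lopez obtained a one-parameter family of such diffusions as scaling limits of up-down chains. We determine all of them. Although the state space is infinite-dimensional, their generators form an explicit cone of dimension fourteen. Each is intertwined with Markov chains on permutations that move one point at a time, either by duplicating another point or by pushing a point to the boundary. We construct all of these diffusions pathwise from a countable particle system. As consequences, we find every permuton diffusion that arises from the up-down commutation relation, and we show that no nonconstant polynomial diffusion preserves a Brownian separable permuton.

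## 1. Introduction

Sections 1.1–1.3 state the results, and Section 1.4 places them in the literature.

### 1.1. Polynomial diffusions

Let $\mathfrak S_n$ be the set of permutations of size $n$, viewed as diagrams of $n$ points. Let $\mathcal P$ be the compact space of permutons, that is, of probability measures on $[0,1]^2$ with uniform marginals. For $\pi\in\mathfrak S_k$, the *pattern density* $d_\pi(\mu)$ is the probability that $k$ independent points of law $\mu$ form $\pi$. The spaces
$$\mathcal H_k=\operatorname{span}\{d_\pi:\pi\in\mathfrak S_k\}$$
increase with $k$, and their union $\mathcal H$ is a dense subalgebra of $C(\mathcal P)$. We regard $\mathcal H_k$ as the polynomials of degree at most $k$.

A Feller process on $\mathcal P$ with semigroup $\mathcal T(t)$ is a *polynomial diffusion* if

- **(P1)** its paths are almost surely continuous, from every initial state, and
- **(P2)** $\mathcal T(t)\mathcal H_k\subset\mathcal H_k$ for all $k\ge1$ and $t\ge0$.

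Féray and Rivera-Lopez [FR] constructed such processes as limits of up-down chains, and their explicit descriptions of the semigroup rely on (P2). This property holds, more generally, for the limit of any family of Markov chains on permutations that is intertwined by the deletion of a uniform point. To know how far these methods reach, one therefore has to find all polynomial diffusions. This is the analogue for permutons of Bochner's problem [Bo].

### 1.2. A family of diffusions

We use two kinds of moves on a permutation $\sigma$.

*Duplications.* Let $i\ne j$ be points of $\sigma$ and let $s\in\{+,-\}$. The permutation $\sigma^{j\to i,s}$ is obtained by deleting $j$ and replacing $i$ by two points that are consecutive in position and in value. These are increasing if $s=+$ and decreasing if $s=-$. We write $q(i,j)\in\{\mathrm{NE},\mathrm{NW},\mathrm{SW},\mathrm{SE}\}$ for the quadrant in which $j$ lies when seen from $i$.

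*Pushes.* Let $j$ be a point and let $e\in\{-,0,+\}^2\setminus\{(0,0)\}$. The permutation $\sigma^{j,e}$ is obtained by making each coordinate of $j$ the smallest, leaving it alone, or making it the largest, according to the corresponding entry of $e$. There are four *side pushes*, for which $e$ has a zero entry, and four *corner pushes*.

Given sixteen nonnegative rates $a(q,s)$ and $b(e)$, define a Markov generator $G=G_{a,b}$ on each $\mathfrak S_n$ by
$$\sum_\tau G(\sigma,\tau)\,\tau=\sum_{i\ne j}\sum_s a(q(i,j),s)\,(\sigma^{j\to i,s}-\sigma)+\sum_{j}\sum_e b(e)\,(\sigma^{j,e}-\sigma).$$
Put $\gamma(q)=a(q,+)+a(q,-)$. The rates are *balanced* if

- **(B)** $\gamma(\mathrm{NE})=\gamma(\mathrm{SW})$ and $\gamma(\mathrm{NW})=\gamma(\mathrm{SE})$.

Balanced rates form a cone of dimension fourteen. Below, $\mu_\sigma$ is the permuton associated with $\sigma$.

**Theorem 1.1.** *Let $(a,b)$ be balanced and let $\mu\in\mathcal P$. The particle system of Section 3.2, started from an i.i.d. sample of $\mu$, defines permutations $X_n(t)\in\mathfrak S_n$ with the following properties.*

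1. *Each $X_n$ is a Markov chain with generator $G_{a,b}$, and $X_n(t)$ is a pattern of $X_{n+1}(t)$.*
2. *Almost surely, $\mu_{X_n(t)}$ converges to a continuous path $F_{a,b}(t)$, uniformly on compact time intervals.*
3. *The process $F_{a,b}$ is a polynomial diffusion started from $\mu$. Its generator satisfies $\mathcal A d_\tau=\sum_\sigma G_{a,b}(\sigma,\tau)\,d_\sigma$.*

The diffusion of [FR] is the case $a(q,+)=p$, $a(q,-)=1-p$, $b=0$. A direct construction of it was left open in [FR, §1.3]. Theorem 1.1 gives a pathwise one, as the empirical permuton of a single infinite system.

### 1.3. The classification

Our main result is that there are no other examples.

**Theorem 1.2.** *Every polynomial diffusion on $\mathcal P$ is $F_{a,b}$ for a unique choice of balanced rates $(a,b)$.*

Condition (P2) only says that the generator acts on $\mathcal H_k$ by some matrix. Part of the theorem is that this matrix is automatically a Markov generator on $\mathfrak S_k$. So every polynomial diffusion is intertwined with finite Markov chains.

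The framework of [FR] concerns up-steps $U_n$ and down-steps $D_n$ that satisfy

- **(C)** $U_nD_{n+1}=\beta_nD_nU_{n-1}+(1-\beta_n)I$ with $\beta_n\in(0,1)$.

The next result identifies its exact range on permutons.

**Corollary 1.3.** *For a polynomial diffusion with nonzero generator $\mathcal A$, the following are equivalent.*

1. *It is the scaling limit of up-down chains that satisfy (C) and whose down-step deletes a uniform point.*
2. *$\mathcal A$ acts as a scalar on each quotient $\mathcal H_k/\mathcal H_{k-1}$.*
3. *The rates $a(q,s)$ do not depend on $q$, and the side pushes have rate zero.*

Up to a change of time scale, these diffusions are thus the ones of [FR] with four corner rates added. The larger family has other stationary behaviour, but it misses the universal limit of [BBFGMP].

**Corollary 1.4.**

1. *If some side push has positive rate, then $F_{a,b}$ is ergodic. Under its stationary law, every pattern has positive expected density.*
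2. *No polynomial diffusion with nonzero generator has the law of a biased Brownian separable permuton, of parameter $p\in(0,1)$, as a stationary distribution.*

**Remark 1.5.** Both hypotheses are needed in Theorem 1.2. The process that jumps at rate one to an independent copy of an arbitrary random permuton satisfies (P2). The flow $\dot\mu=\mathrm{Leb}-\mu$ satisfies (P1), and its generator raises degrees by at most one.

The theorem concerns processes defined on all of $\mathcal P$. Proper closed subsets can carry other examples. For instance, the composition chains of [RR] can be read as chains on layered permutations.

### 1.4. Related literature

**Polynomial diffusions.** Diffusions that preserve polynomial degree were classified in dimension one by Bochner [Bo], and have been studied on planar domains in [BOZ]. Filipović and Larsson [FL] treat the simplex. Cuchiero, Larsson and Svaluto-Ferro [CLS] treat probability measures on a fixed type space. There the examples are Fleming–Viot processes with type-dependent resampling rates and a mutation operator, and they depend on arbitrary functions. The pair-dependent rates $\gamma(q)$ are the permuton counterpart of those resampling rates. On permutons there is no fixed type space, and (P2) has to be exploited through pattern avoidance.

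**Intertwined processes.** The passage from intertwined chains to a limit process is due to Borodin and Olshanski [BO]. The closest work to ours is [FR], which is also the example of permuton-valued diffusions discussed in the survey [BFW]. Related graphon-valued diffusions appear in [AHR]. Crane and Towsner [CT] classify exchangeable Markov processes on labelled structures whose finite restrictions are Markov. In our setting no labelling is given, and much of the proof consists in recovering one. The cancellation in Lemma 3.1 is the one that makes the symmetric inclusion process consistent; see [CGR].

**Methods.** The particle system adapts the lookdown construction of Donnelly and Kurtz [DK]. Permutations whose points are far apart, and the rigidity of their large patterns, were studied by Bevan, Homberger and Tenner [BHT].

### 1.5. Outline

Section 2 gives background and derives three consequences of (P1). Section 3 proves Theorem 1.1. Section 4 shows that, from a sparse permutation, a polynomial diffusion moves one point at a time at nonnegative rates. Section 5 determines these rates and proves Theorem 1.2. Section 6 proves the corollaries.

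### 1.6. Notation

A *configuration* is a finite subset of $\mathbb R^2$ with distinct abscissae and distinct ordinates. We use the same letter for a configuration and for its pattern. We write $\cong$ for equality of patterns, and $\sigma-v$, $\sigma+z$ for deleting and adding points.

The horizontal and vertical lines through the points of $\sigma$ cut the plane into *rows*, *columns* and *cells*. The four cells that touch a point $k$ are its *twin cells*. An *adjacency* is a pair of points that are consecutive in both coordinates. Adding a point in either of two opposite twin cells creates an adjacency and gives the same permutation.

We let $\operatorname{occ}(\pi,\sigma)$ be the number of occurrences of $\pi$ in $\sigma$, and $d_\pi(\sigma)=\operatorname{occ}(\pi,\sigma)/\binom{|\sigma|}{|\pi|}$. Matrices act on formal sums by $\sigma M=\sum_\tau M(\sigma,\tau)\tau$. The deletion matrix $\partial$ is given by $\sigma\partial=\sum_v(\sigma-v)$.

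## 2. Background

### 2.1. Densities and inflations

We use three facts from [HKMRS]. The functions $d_\pi$ generate the topology of $\mathcal P$. Every permuton is a limit of permutations of growing size. Finally, $d_\pi(\mu_\sigma)=d_\pi(\sigma)+O(1/|\sigma|)$.

Put $t_\pi=d_\pi/|\pi|!$. Then
$$t_\tau t_\rho=\sum_\Pi c^\Pi_{\tau\rho}\,t_\Pi,\tag{2.1}$$
where $c^\Pi_{\tau\rho}$ counts the partitions of $\Pi$ into an occurrence of $\tau$ and an occurrence of $\rho$.

Let $\sigma$ be a permutation and give each point $i$ a sign $\epsilon_i$. For a vector $\alpha$ of nonnegative integers, $\sigma^\epsilon[\alpha]$ is the permutation obtained by replacing each $i$ with a monotone block of $\alpha_i$ points and direction $\epsilon_i$. An identification of $\tau$ with some $\sigma^\epsilon[\alpha]$ is an *embedding* of $\tau$ in $\sigma^\epsilon$. It sends each point of $\tau$ to a point of $\sigma$, namely its block.

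For a probability vector $w$, the permuton $\sigma^\epsilon[w]$ is defined in the same way, with diagonal segments of masses $w_i$. We have
$$t_\pi(\sigma^\epsilon[w])=\sum_{\alpha:\ \sigma^\epsilon[\alpha]=\pi}\frac{w^\alpha}{\alpha!}.\tag{2.2}$$
Extracting the coefficient of $\prod_iw_i$ shows that the functions $t_\pi$, $\pi\in\mathfrak S_k$, are linearly independent.

### 2.2. The matrices of a polynomial diffusion

Let $F$ be a polynomial diffusion. Each $\mathcal H_k$ is finite-dimensional and invariant, so it lies in the domain of the generator $\mathcal A$, and
$$\mathcal At_\tau=\sum_{|\sigma|=|\tau|}A(\sigma,\tau)\,t_\sigma$$
for a unique matrix $A$. This matrix determines the semigroup, since $\mathcal H$ is dense. Its rows sum to zero because $\mathcal A1=0$. Applying $\mathcal A$ to the identity $t_\pi=\sum_{|\tau|=|\pi|+1}\operatorname{occ}(\pi,\tau)t_\tau$ gives
$$A\partial=\partial A.\tag{2.3}$$

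When $\sigma$ and $\epsilon$ are fixed, we write
$$L(\tau)=\sum_{|\alpha|=|\tau|}A(\sigma^\epsilon[\alpha],\tau)\,\frac{w^\alpha}{\alpha!}.\tag{2.4}$$
This is a homogeneous polynomial in $w$. On the simplex it equals $\mathcal At_\tau(\sigma^\epsilon[w])$. For a subset $S\subset\sigma$ of size $|\tau|$, its coefficient of $\prod_{i\in S}w_i$ is $A(S,\tau)$.

### 2.3. The creation of patterns

We say that $\mu$ *avoids* $\tau$ if $t_\tau(\mu)=0$. The next lemma is the only use of (P1) in the proof of Theorem 1.2.

**Lemma 2.1.** *Suppose that $\mu$ avoids $\tau$. Then the following hold.*

1. *$\mathcal At_\tau(\mu)\ge0$.*
2. *If $\mu$ avoids $\tau-v$ for every point $v$, then $\mathcal At_\tau(\mu)=0$.*
3. *For every $\rho$, we have $t_\rho(\mu)\,\mathcal At_\tau(\mu)=\sum_\Pi c^\Pi_{\tau\rho}\,\mathcal At_\Pi(\mu)$.*

*Proof.* Item (1) holds because $t_\tau\geq 0$. Start $F$ from $\mu$, and let $f\in\mathcal H$. The martingale $f(F_t)-\int_0^t\mathcal Af(F_s)\,ds$ is continuous, with bracket $\int_0^t(\mathcal Af^2-2f\mathcal Af)(F_s)\,ds=O(t)$. The Burkholder–Davis–Gundy inequality gives $\mathbb E(f(F_t)-f(\mu))^4=O(t^2)$.

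If $g\in\mathcal H$ is nonnegative and $g(\mu)=0$, then also $\mathbb Eg(F_t)=O(t)$. By Hölder's inequality,
$$\mathbb E\,g(F_t)^p=O(t^{(p+2)/3})=o(t),\qquad 1<p\le4.\tag{2.5}$$

For (2), let $k=|\tau|\ge2$. The Loomis–Whitney inequality for product measures [Fi] states that
$$\mu^{\otimes k}(E)^{k-1}\le\prod_v\mu^{\otimes(k-1)}(E_v)$$
whenever $E_v$ contains the projection of $E$ that omits coordinate $v$. Take for $E$ the $k$-tuples, listed from left to right, that form $\tau$. We obtain $t_\tau\le g^{k/(k-1)}$ with $g=\sum_vt_{\tau-v}$, and (2.5) applies.

For (3), the Cauchy–Schwarz inequality and (2.5) give $\mathbb E[(t_\rho(F_t)-t_\rho(\mu))\,t_\tau(F_t)]=o(t)$. Hence $\mathcal A(t_\tau t_\rho)(\mu)=t_\rho(\mu)\mathcal At_\tau(\mu)$, and we use (2.1). ∎

## 3. The construction

### 3.1. Intertwining

**Lemma 3.1.** *For any rates $(a,b)$,*
$$\sigma(G\partial-\partial G)=\sum_j\Big(\sum_{i\ne j}\big[\gamma(q(i,j))-\gamma(q(j,i))\big]\Big)(\sigma-j).$$
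*In particular, $G\partial=\partial G$ under (B).*

*Proof.* A move commutes with the deletion of a point that it does not involve. For a push of $j$, the remaining terms of $(\sigma^{j,e}-\sigma)\partial$ are $(\sigma-j)-(\sigma-j)=0$.

For a duplication $j\to i$, deleting either copy of $i$ gives $\sigma-j$. So the remaining terms are
$$2(\sigma-j)-(\sigma-i)-(\sigma-j)=(\sigma-j)-(\sigma-i).$$
Summing over the moves proves the formula. ∎

### 3.2. The particle system

Assume (B). The state of the system is a pair of linear orders on $\mathbb N$. Initially these are the horizontal and vertical orders of an i.i.d. sequence of law $\mu$. The dynamics uses the following independent Poisson clocks.

- For each $i<j$, each quadrant $q$ and each sign $s$, a clock rings at rate $2a(q,s)$. If $q(i,j)=q$ at that time, particle $j$ is moved so that $\{i,j\}$ becomes an adjacency of sign $s$. A fair coin decides which of the two is on the left.
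- For each $j$ and $e$, a clock rings at rate $b(e)$, and particle $j$ undergoes the push $e$.

The first $n$ particles form a finite Markov chain driven by finitely many clocks. These chains are compatible under restriction, so they define the infinite system for all times. Let $X_n(t)$ be the pattern of the first $n$ particles.

*Proof of Theorem 1.1.* Let $\widehat G$ be the generator of the first $n$ particles. Let $K(\sigma,\cdot)$ be the law of a uniform labelling of $\sigma$ by $1,\dots,n$. We claim that $K\widehat G=GK$.

Pushes preserve uniform labellings. Now fix two points $x,y$ of $\sigma$. By (B), the total rate at which this pair acts is $2\gamma(q(x,y))$, whichever of the two has the smaller label. With probability $1/2$ the smaller label is that of $x$. In that case $\sigma^{y\to x,s}$ is produced at rate $2a(q(x,y),s)$, and the coin makes its labelling uniform. This proves the claim.

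The initial labelling is uniform given the pattern. By the Rogers–Pitman criterion [RP], $X_n$ is therefore Markov with generator $G$, and at each fixed time its labelling is uniform given $X_n(t)$. This proves (1).

Fix $\pi\in\mathfrak S_k$ and $T>0$. For $k\le n\le N$, the pattern $X_n(t)$ is a uniform subsample of $X_N(t)$. Changing one sampled point changes $d_\pi$ by at most $k/n$. Azuma's inequality gives
$$\mathbb P\big(|d_\pi(X_n(t))-d_\pi(X_N(t))|>n^{-1/3}\big)\le2\exp\big(-n^{1/3}/(2k^2)\big).$$
Take a grid of mesh $n^{-6}$ covering $[0,T]$. The clocks of the first $2n$ particles have total rate $O(n^2)$. Except with probability $O(n^{-2})$, no grid interval contains two rings, and then every state visited is seen at a grid time. By a union bound and the Borel–Cantelli lemma, almost surely for large $n$,
$$\sup_{t\le T}\ \max_{n\le N\le2n}|d_\pi(X_n(t))-d_\pi(X_N(t))|\le n^{-1/3}.$$
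Summing over dyadic scales shows that $d_\pi(X_n(\cdot))$ converges uniformly on $[0,T]$. Its jumps are at most $k/n$, so the limit is continuous. The facts recalled in Section 2.1 now give (2), with $F_{a,b}(0)=\mu$.

By Lemma 3.1,
$$\mathbb E\big[d_\pi(X_n(s+t))\mid X_n(u),\,u\le s\big]=\sum_{\rho\in\mathfrak S_k}d_\rho(X_n(s))\,e^{tG}(\rho,\pi).$$
Multiply by a bounded continuous function of $\mu_{X_n}$ at finitely many times before $s$, and let $n\to\infty$. This shows that $F_{a,b}$ is Markov, with
$$\mathcal T(t)d_\pi=\sum_\rho e^{tG}(\rho,\pi)d_\rho.$$
These operators are contractions. They preserve the dense space $\mathcal H$ and are strongly continuous on it, so the semigroup is Feller. This proves (3). ∎

## 4. Sparse permutations

In Sections 4 and 5, $A$ is the matrix of an arbitrary polynomial diffusion. We study its rows at permutations whose points can be recognized after a move.

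### 4.1. Labels

Given a configuration $\sigma$, the *distance* between two points of $[-\infty,\infty]^2$ is the number of points of $\sigma$ strictly between them horizontally, plus the number strictly between them vertically. Adding a point to $\sigma$ does not decrease distances. Deleting one decreases them by at most two.

We call $\sigma$ *$R$-sparse* if it has at least $20R^2$ points, at mutual distances at least $R$. For example, the tilted lattice
$$\Lambda_m=\{(mi+j,\ mj-i):0\le i,j<m\}$$
is $R$-sparse when $m\ge5R$. Its points are also at distance at least $R$ from the four corners $(\pm\infty,\pm\infty)$.

In the rest of Section 4, we set $r=100$ and let $\sigma$ be $1000$-sparse of size $n$. A point of the plane is within distance $r$ of at most one point of $\sigma$. When it exists, that point of $\sigma$ is its *label*.

**Lemma 4.1.** *Let $\tau$ be obtained from $\sigma$ by deleting at most ten points and adding at most ten. In any embedding of $\tau$ in any $\sigma^\epsilon$, every point has a label and is sent to it.*

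*Proof.* Each adjacency of $\tau$ involves an added point, so there are at most twenty. If $\tau=\sigma^\epsilon[\alpha]$, it follows that $\sum_i(\alpha_i-1)_+\le20$, and that at most thirty blocks are empty.

Let $p\in\tau$ be sent to $i$. The number of points of $\tau$ to the left of $p$ is within $10$ of the number of points of $\sigma$ to the left of $p$. It is also within $30$ of the number of points of $\sigma$ to the left of $i$. The same holds vertically, so $p$ and $i$ are at distance at most $80$. ∎

In particular, if $|V|\le10$, then $\sigma-V$ has a unique embedding, and
$$t_{\sigma-V}(\sigma^\epsilon[w])=\prod_{i\notin V}w_i.$$

**Lemma 4.2.** *Let $V,V'\subset\sigma$ with $|V|=|V'|\le2$, and let $z$ be at distance greater than $r$ from $V$. Suppose that $\sigma-V+z\cong\sigma-V'+z'$. Then $V'=V$, and one of the following holds.*

- *The points $z,z'$ lie in the same cell of $\sigma-V$, and the isomorphism fixes $\sigma-V$.*
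- *They lie in opposite twin cells of a point $k$, and the isomorphism fixes $\sigma-V-k$.*

*Proof.* Deleting one point from $\sigma-V+z$ leaves a copy of $\sigma-V'$. No point of $\sigma-V+z$ has its label in $V$, so Lemma 4.1 gives $V'=V$.

If $z\mapsto z'$, we are in the first case. Otherwise $z\mapsto k'$ and $k\mapsto z'$ for some $k,k'\in\sigma-V$. Then $\sigma-V-k\cong\sigma-V-k'$, so $k=k'$ and all other points are fixed. This is the second case. ∎

### 4.2. One point moves at a time

**Proposition 4.3.** *If $A(\sigma,\tau)\ne0$, then $\tau\cong\sigma-j+z$ for some $j\in\sigma$ and some point $z$.*

*Proof.* For every $\epsilon$, the polynomial $L(\tau)$ is nonzero by (2.4). Lemma 2.1(2) then shows that

> $(*)$ for every $\epsilon$, there is $v\in\tau$ such that $\tau-v$ embeds in $\sigma^\epsilon$.

We first bound the numbers $m_+$ and $m_-$ of increasing and decreasing adjacencies of $\tau$. Deleting a point creates at most two adjacencies and destroys at most two.

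Apply $(*)$ with all signs $+$, and write $\tau-v=\sigma^+[\alpha]$. The number of empty blocks is
$$1+\sum_i(\alpha_i-1)_+\le m_++3.$$
A decreasing adjacency of $\tau-v$ joins two different blocks, and every block between them in either coordinate is empty. Different adjacencies span disjoint horizontal intervals and disjoint vertical intervals. Hence $m_-\le2+2(m_++3)/1000$. The symmetric bound holds too, so $m_+,m_-\le2$.

We can therefore draw $\tau$ by deleting at most five points from $\sigma$ and adding at most five. Lemma 4.1 now applies to all embeddings of $\tau$ with one or two points removed.

Suppose that no $\tau-v$ is a pattern of $\sigma$. Then no embedding in $(*)$ is injective. Taking all signs $+$ gives an increasing pair $P\subset\tau$ with a common label. Taking all signs $-$ gives a decreasing pair $Q$ with a common label.

If these labels differed, we could give the sign $-$ to the label of $P$ and the sign $+$ to that of $Q$. The point $v$ in $(*)$ would then lie in both of the disjoint sets $P$ and $Q$. So $P$ and $Q$ have the same label $i$. Choose $c\in P\setminus Q$.

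From now on all signs are $+$, and $w$ lies in the open simplex. Neither $\tau$ nor $\tau-c$ embeds, since both contain $Q$. By Lemma 2.1(3),
$$t_{\sigma-i}\,L(\tau)=\sum_\Pi c^\Pi_{\tau,\sigma-i}\,L(\Pi),$$
where densities are evaluated at $\sigma^+[w]$. All terms are nonnegative.

Consider a nonzero term, and a partition of $\Pi$ into $\tau$ and a copy $Z$ of $\sigma-i$. By Lemma 2.1(2), some $\Pi-u$ embeds, and necessarily $u\in Q$. By Lemma 4.1, this embedding sends $c$ to $i$ and each point of $Z$ to its own block. Thus $Z+c\cong\sigma$, and $c^\Pi_{\tau-c,\sigma}\ge1$. A second use of Lemma 2.1(3) gives a constant $C$, independent of $w$, with
$$0\le t_{\sigma-i}\,L(\tau)\le C\,t_\sigma\,L(\tau-c).$$
In other words, $0\le L(\tau)\le Cw_iL(\tau-c)$.

After deleting any point from $\tau-c$, a point labelled $i$ remains. By Lemma 2.1(2), $L(\tau-c)$ therefore vanishes when $w_i=0$. It follows that $L(\tau)$ is divisible by $w_i^2$. Its coefficient of $\prod_u w_u$, which is $A(\sigma,\tau)$, is then zero. This is a contradiction. ∎

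### 4.3. Positivity and consistency

**Lemma 4.4.** *Let $V\subset\sigma$ with $1\le|V|\le2$. Let $z$ be at distance greater than $r$ from $V$, and put $\tau=\sigma-V+z$. There is a choice of $\epsilon$ for which the following hold.*

1. *The pattern $\tau$ does not embed in $\sigma^\epsilon$. If $\tau-u$ embeds, then $\tau-u\cong\sigma-V$.*
2. *We have $L(\tau)=\ell(w)\prod_{i\notin V}w_i$, where $\ell$ is a linear form with nonnegative coefficients.*

*In particular, $A(\sigma,\sigma-j+z)\ge0$ whenever $z$ is at distance greater than $r$ from $j$.*

*Proof.* If $z$ has no label, any $\epsilon$ satisfies (1), because an embedding must omit $z$.

Otherwise let $k\notin V$ be the label of $z$, and choose $\epsilon_k$ opposite to the orientation of the pair $\{z,k\}$. An embedding must omit $z$ or $k$. In both cases it sends the remaining points bijectively to $\sigma-V$. This proves (1).

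By (1) and Lemma 2.1(2), $L(\tau)$ vanishes when $w_i=0$ for some $i\notin V$. The quotient by $\prod_{i\notin V}w_i$ has degree one, and it is nonnegative by Lemma 2.1(1). For $V=\{j\}$, its coefficient of $w_j$ is $A(\sigma,\tau)$. ∎

Identity (2.3) does not record which point has moved. The next result refines it to an identity for each point separately.

**Proposition 4.5.** *Let $j\ne v$ be points of $\sigma$. Let $c$ be a cell of $\sigma-j-v$ whose points are all at distance greater than $r$ from $j$ and from $v$. Put $\tau'=\sigma-j-v+z$ with $z\in c$. Let $\mathcal E$ be the set of permutations $\sigma-j+z'$, where $z'$ ranges over $c$, and also over the opposite cell if $c$ is a twin cell. Then*
$$A(\sigma-v,\tau')=\sum_{\tau\in\mathcal E}A(\sigma,\tau).$$
*The same identity holds for $G_{a,b}$, whether or not the rates are balanced.*

*Proof.* By Lemma 4.2, each $\tau\in\mathcal E$ has a well-defined point $v$, and $\tau-v\cong\tau'$. Choose $\epsilon$ as in Lemma 4.4 for $V=\{j,v\}$, and let $w$ lie in the open simplex. We claim that
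$$t_\sigma\,L(\tau')=t_{\sigma-v}\sum_{\tau\in\mathcal E}L(\tau).\tag{4.1}$$
Expand both sides by Lemma 2.1(3). We must show that, for each $\Pi$ with $L(\Pi)\ne0$, the following two sets have the same size:

- partitions of $\Pi$ into $Y'\cong\tau'$ and $Z\cong\sigma$;
- partitions of $\Pi$ into a copy $Y$ of an element of $\mathcal E$ and $Z'\cong\sigma-v$.

By Lemma 2.1(2), we may fix a point $u$ and an embedding of $\Pi-u$.

In a partition of the first kind, $u\in Y'$ and $Y'-u\cong\sigma-j-v$. By Lemma 4.1, the points of $Y'-u$ and of $Z$ are sent to their own blocks. Transfer the point $v$ of $Z$ to $Y'$. The resulting set $Y$ satisfies $Y-u\cong\sigma-j$ and $Y-v\cong\tau'$. By Lemma 4.2, it is a copy of an element of $\mathcal E$. We have obtained a partition of the second kind.

In a partition of the second kind, $u\in Y-v$, because $\tau'$ does not embed. The point $v$ of $Y$ is sent to block $v$. Transferring it to $Z'$ therefore produces a copy of $\sigma$, and a partition of the first kind.

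These transfers are mutually inverse, which proves (4.1). It reads $w_vL(\tau')=\sum_{\mathcal E}L(\tau)$. The coefficient of $\prod_iw_i$ gives the result for $A$.

For $G$, Lemma 4.2 shows that only moves of $j$ contribute to either side. Those that duplicate $v$ do not reach $\mathcal E$. Every other move of $j$ commutes with the deletion of $v$ and keeps its rate. ∎

## 5. The classification

We keep $r=100$ and set $R=2000$. We will repeatedly add a point whose abscissa is prescribed. At most $2R$ existing points have fewer than $R$ points between them and the new point horizontally. Each of them rules out at most $2R$ rows. So an $R$-sparse configuration can be extended to an $R$-sparse one, even if $O(R)$ further rows must be avoided. The same holds with the coordinates exchanged.

A point $j$ has eight *targets* $j^e\in[-\infty,\infty]^2$, which are the destinations of its pushes. The cells of $\sigma-j$ at these targets are its *target cells*. The pair $(\sigma,j)$ is *clean* if $\sigma$ is $R$-sparse and each target is at distance at least $R$ from every point of $\sigma$. An insertion of one point into a clean pair is *clean* if the pair remains clean.

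### 5.1. Where a point can go

**Lemma 5.1.** *Let $(\sigma,j)$ be clean, and let $z$ be at distance at least $2r$ from $j$. If $z$ lies in neither a twin cell nor a target cell of $\sigma-j$, then $A(\sigma,\sigma-j+z)=0$.*

*Proof.* Suppose first that $z$ is at distance at least $2r$ from every point of $\sigma$. Its cell is not a target cell, and it is not the cell of $j$. After exchanging the coordinates if necessary, its column in $\sigma-j$ is therefore bounded by two points and does not contain $j$. Call these points $u$ and $v$, from left to right.

Let $\sigma'$ be obtained by exchanging the abscissae of $u$ and $v$. It is $1000$-sparse, and we have $\sigma-u\cong\sigma'-u$ and $\sigma-v\cong\sigma'-v$, with the same point $j$.

In the row of $z$, consider the cell immediately to the left of both points, and the cell between them. Let $x_0,x_1$ be the entries of $A$ for moving $j$ to these cells in $\sigma$. Let $x_0',x_1'$ be the corresponding entries in $\sigma'$. We apply Proposition 4.5 twice in each configuration.

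- Delete $v$ and consider the cell immediately to the left of $u$. This gives $x_0=x_0'+x_1'$.
- Delete $u$ and consider the cell immediately to the left of $v$. This gives $x_0+x_1=x_0'$.

Hence $x_1+x_1'=0$. Both terms are nonnegative by Lemma 4.4, so $x_1=0$, as required.

Now suppose that $z$ is at distance less than $2r$ from a point $k\ne j$. It is not in a twin cell, so some point other than $j$ separates it from $k$, say horizontally. Make $2r$ clean insertions horizontally next to $k$, on the side of $z$. They do not split the cell of $z$, and they are far from it vertically. By Proposition 4.5, the entry is unchanged.

Afterwards the distance from $z$ to $k$ lies between $2r$ and $4r$. So $z$ is far from the other points and from the targets, and the first case applies. ∎

### 5.2. The rates are constants

**Lemma 5.2.** *There are nonnegative constants $a(q,s)$ and $b(e)$ such that, for every clean pair $(\sigma,j)$ and every point $k\ne j$,*
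$$A(\sigma,\sigma^{j\to k,s})=a(q(k,j),s),\qquad A(\sigma,\sigma^{j,e})=b(e).$$

*Proof.* These entries are nonnegative by Lemma 4.4. By Proposition 4.5 and Lemma 5.1, a clean insertion does not change them.

Let $(\sigma,j,k)$ and $(\sigma',j,k)$ be two clean configurations with the same quadrant $q(k,j)$. It suffices to reach a common configuration from both by clean insertions. For the constants $b(e)$, the point $k$ is simply omitted.

First insert $20R^2$ points at the top of each configuration. Then draw the two in the plane with $j$ and $k$ in common, with no other coincidences, and with their $20R^2$ highest points alternating in height. We can choose $20R^2-1$ candidate heights so that a point of $\sigma$ and a point of $\sigma'$ lie between any two consecutive ones.

We build a set $N$ by placing $R$ points, one at a time, in each column of $\sigma\cup\sigma'$, including the two unbounded columns. Each point is placed at one of the candidate heights, slightly perturbed, subject to two requirements.

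- It is a clean insertion for both $\sigma\cup N$ and $\sigma'\cup N$.
- It is separated vertically from the points bounding its column by at least $R$ points of $\sigma$ and at least $R$ points of $\sigma'$.

At most $4R+10$ points and targets have to be avoided, and each rules out at most $3R$ candidates. So a suitable height always remains.

Now let $p\in\sigma'\setminus\{j,k\}$. At least $R$ points of $N$ separate it horizontally from every other point of $\sigma\cup\sigma'$ and from every target. The same is true for the points of $N$ outside the two columns next to $p$. From the points of $N$ in those two columns, it is separated vertically by at least $R$ points of $\sigma$.

Adding the points of $\sigma'$ to $\sigma\cup N$ therefore consists of clean insertions. By symmetry, $\sigma\cup\sigma'\cup N$ is reached from both configurations. ∎

Let $G=G_{a,b}$ for these constants, and put $B=A-G$. We do not yet know that the rates are balanced.

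**Lemma 5.3.** *If $\sigma$ is $R$-sparse and $z$ is at distance at least $2r$ from $j$, then $B(\sigma,\sigma-j+z)=0$.*

*Proof.* For a clean pair, this follows from Lemmas 4.2, 5.1 and 5.2.

In general, insert $R$ points along each of the four sides of $\sigma$, keeping it $R$-sparse. Choose the free coordinate of each new point at least $R$ points away from that of $j$, from the two extremes, and from the cell of $z$. The old points are then far from all four sides, and the new points are far from the targets. So the resulting pair is clean.

Proposition 4.5 applies to $B$ at each insertion. It expresses $B(\sigma,\sigma-j+z)$ as a sum of entries at the clean pair. In each of these, $j$ moves a distance at least $2r$, so each is zero. ∎

**Lemma 5.4.** *If $\sigma$ is $10^4$-sparse, then $B(\sigma,\cdot)=0$.*

*Proof.* Call a move $\sigma\mapsto\sigma-j+z$ *short* if $z$ is at distance less than $2r$ from $j$. By Proposition 4.3 and Lemma 5.3, the row of $B$ at any $R$-sparse permutation is supported on short moves, including the trivial one.

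Let $\tau\ne\sigma$ be obtained by a short move of $j$. This move reverses the order of $j$ and some point $i$ in one coordinate, say the horizontal one. Insert $m=2r$ points horizontally between $i$ and $j$, obtaining a $10^4$-sparse configuration $\sigma^+$.

Consider the configurations obtained from $\sigma^+$ by deleting $m$ points and making one short move, in either order. Each of their points carries the name of a point of $\sigma^+$. Its horizontal and vertical ranks differ from those of that point by at most $4r$. Since $\sigma^+$ is $10^4$-sparse, any isomorphism between two such configurations preserves names. We use this to compute the coefficient of $\tau$ in three sums.

- In $\sigma^+B\partial^m$ it is zero, because a short move of $\sigma^+$ cannot reverse $i$ and $j$.
- In $\sigma^+\partial^mB$ it is $m!\,B(\sigma,\tau)$, because the deleted points must be the inserted ones.
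- In $\sigma^+(B\partial^m-\partial^mB)$ it is zero. Indeed, by (2.3) and Lemma 3.1, this is a combination of patterns of $\sigma^+$, and $\tau$ is not one of them.

Hence $B(\sigma,\tau)=0$. The diagonal entry vanishes too, since the rows of $B$ sum to zero. ∎

### 5.3. Proof of Theorem 1.2

Let $\sigma=\Lambda_m$ with $m$ large. By Lemma 5.4, the rows of $B$ vanish at $\sigma$ and at each $\sigma-v$. Together with (2.3), this gives $\sigma(G\partial-\partial G)=0$. The permutations $\sigma-j$ are distinct, so every inner sum in Lemma 3.1 is zero.

Put $x=\gamma(\mathrm{NE})-\gamma(\mathrm{SW})$ and $y=\gamma(\mathrm{NW})-\gamma(\mathrm{SE})$. Taking for $j$ the leftmost point, and then the lowest point, gives
$$-n_1x+n_2y=0,\qquad -n_3x-n_4y=0.$$
Here $n_1,n_2$ count the points above and below the leftmost point. Similarly, $n_3,n_4$ count the points to the right and to the left of the lowest point. All four numbers are positive, so $x=y=0$. This is (B), and it follows that $B\partial=\partial B$.

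Let $\pi\in\mathfrak S_k$. For any $10^4$-sparse $\sigma$ of size at least $k$, iterating this relation and using Lemma 5.4 gives
$$\sum_{\rho\in\mathfrak S_k}d_\rho(\sigma)\,B(\rho,\pi)=0.$$
Every permuton is a limit of such permutations. Indeed, take any approximating sequence and replace each point by a copy of the fixed lattice $\Lambda_m$. The result is $10^4$-sparse and has the same limit.

Thus $\sum_\rho B(\rho,\pi)d_\rho=0$ on $\mathcal P$, and linear independence gives $B=0$. Therefore $A=G_{a,b}$, and the diffusion is $F_{a,b}$ by Theorem 1.1. The rates are unique because they can be read from the rows of $G_{a,b}$ at clean pairs. ∎

## 6. Consequences

### 6.1. Up-down chains

*Proof of Corollary 1.3.* The implication (1)⇒(2) is the triangular formula for the generator in [FR, §4.3]. It states that $\mathcal Ad_\tau$ is the sum of an element of $\mathcal H_{|\tau|-1}$ and a multiple of $d_\tau$ whose coefficient depends only on $|\tau|$.

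Assume (2). Take a large lattice $\sigma$, two points $j,j'$, and $\kappa=\sigma-j-j'$. Let $\tau=\kappa+z$ with $z$ at distance greater than $r$ from $j$ and $j'$. Choose $\epsilon$ as in Lemma 4.4.

Since $\sigma^\epsilon[w]$ avoids $\tau$, the polynomial $L(\tau)$ agrees on the simplex with a homogeneous polynomial of degree $|\tau|-1$. It is therefore divisible by $\sum_iw_i$. So all coefficients of the linear form in Lemma 4.4 are equal, and in particular
$$G(\kappa+j,\tau)=G(\kappa+j',\tau).$$
Take $z$ in a twin cell of a central point $k$, with $j$ and $j'$ in any two quadrants of $k$. This gives $a(q,s)=a(q',s)$.

Next take central points $j,j'$ that are far apart in both coordinates. Let $z$ lie in the cell of a side target $j^e$, with $j$ chosen so that this is not a twin cell. This gives $b(e)=0$, and proves (3).

Assume (3), write $a_s=a(q,s)$, and put
$$Z_n=n(a_++a_-)+\sum_eb(e).$$
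Define an up-step $U_n$ on $\mathfrak S_n$ as follows. It duplicates a given point with sign $s$ with probability $a_s/Z_n$. It adds a point in the corner $e$ with probability $b(e)/Z_n$. Let $D_n=\partial/n$ and $c_n=(n+1)Z_n$.

On $\mathfrak S_n$, for $n\ge2$, we have $G=c_{n-1}(D_nU_{n-1}-I)$. Substitute this identity, at size $n+1$, into $GD_{n+1}=D_{n+1}G$. The matrix $D_{n+1}$ is injective on column vectors, because the $d_\rho$ are linearly independent. We obtain
$$G=c_n(U_nD_{n+1}-I)\quad\text{on }\mathfrak S_n.$$
Comparing the two expressions gives (C) with $\beta_n=c_{n-1}/c_n$. By [FR, Theorem 1.2 and §4.3], these chains, run at speed $c_n$, converge to the process whose generator acts by $G$. This proves (1). ∎

### 6.2. Stationary distributions

*Proof of Corollary 1.4.* Repeated pushes to one side can arrange the points in any order in that coordinate, while leaving the other coordinate fixed. So if a side push has positive rate, $G$ is irreducible on each $\mathfrak S_k$. By Theorem 1.1(3), $\mathbb Ed_\pi(F_t)$ converges to a positive limit that does not depend on the initial state. Since $\mathcal H$ is dense in $C(\mathcal P)$, item (1) follows.

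For (2), let $M(\pi)$ be the expected density of $\pi$ in the biased Brownian separable permuton. By [BBFGMP], this is the probability that $\pi$ is encoded by a uniform plane binary tree with $|\pi|$ leaves. The internal vertices of the tree independently carry $\oplus$ with probability $p$ and $\ominus$ otherwise. In particular, $M(\pi)>0$ exactly when $\pi$ is separable.

Suppose that this law is stationary for $F_{a,b}$. Then
$$M(\tau)\,|G(\tau,\tau)|=\sum_{\sigma\ne\tau}M(\sigma)G(\sigma,\tau).\tag{6.1}$$
A push to the left takes the separable permutation $1432$ to the nonseparable permutation $3142$, so its rate is zero. By the symmetries of the square, all side pushes have rate zero.

Let $\tau_n=1\,n\,2\,(n-1)\,3\cdots$. It has exactly one adjacency, formed by its last two entries, and exactly one point in a corner. Let $\tau'$ and $\tau''$ be obtained by contracting this adjacency and by deleting this point, respectively. Each of the three permutations is encoded by a unique tree, so $M(\tau')+M(\tau'')=O(M(\tau_n))$.

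A move of $j$ from $\sigma$ to $\tau_n$ requires $\sigma-j\cong\tau'$ or $\sigma-j\cong\tau''$. Moreover,
$$\sum_{\sigma\in\mathfrak S_n}M(\sigma)\operatorname{occ}(\rho,\sigma)=nM(\rho),\qquad\rho\in\mathfrak S_{n-1}.$$
The right-hand side of (6.1) for $\tau_n$ is therefore $O(nM(\tau_n))$.

On the other hand, $\tau_n$ has order $n^2$ increasing pairs and order $n^2$ decreasing pairs. Only $O(n)$ duplications leave it unchanged. If $a\ne0$, then $|G(\tau_n,\tau_n)|$ has order $n^2$, which contradicts (6.1). Hence $a=0$.

Only corner pushes remain. None of them produces the separable permutation $2143$, and each of them changes it. So (6.1) forces $b=0$. ∎
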